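# Back-reaction and complete screening in light-cone $QED_2$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We compute the one loop vector current of the 1+1 dimensional massive Dirac field for $x^+>0$ and $x^->-L$. The result holds at finite $L$, to all orders in the mass, and for an electric field which depends arbitrarily on both light-cone coordinates. We use it to prove that the one loop back-reaction problem has exactly one solution, which is global and depends only on proper time. We then prove that the electric field is completely screened, for every coupling, mass and initial field, and we give an explicit bound on its decay. For infinite $L$ the self-consistent current $J^-$ becomes $-E_0\,\delta(x^+)$, with neither the linear divergence nor the essential singularity found in fixed backgrounds.

## 1 Introduction

A strong electric field creates pairs [1, 2], and the current of these pairs weakens the field. At one loop the process is governed by Maxwell's equations, with the expectation value of the current as source. These equations have been integrated numerically for homogeneous fields [3] and for fields which depend only on proper time [4, 5]. The integrations show plasma oscillations over a finite interval, but they cannot decide the ultimate fate of the field. That is known for massless fermions in 1+1 dimensions, where the problem is linear [6]. For massive fermions, Gralla and Mizuno have recently treated back-reaction in the quantized theory to first order in $m$ [7]. They have also computed the current in an arbitrary prescribed field through order $m^2$ [8].

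Tomaras, Tsamis and Woodard [9, 10] approached the problem on the light-cone. They solved the Dirac equation on the quadrant $x^+>0$, $x^->-L$ for any field $E(x^+)$. For positive fields they obtained the pair creation probability and the currents as $L\to\infty$. This work was extended in [11, 12]. They found that $J^-$ diverges linearly in $L$ and has an essential singularity at $E=0$, which suggested a phase transition. The divergence implies that a self-consistent field must itself depend on $L$, and they left the resulting problem open.

We solve that problem for $QED_2$, with the state and the regularization of [10]. Our results are the following.

**I.** For every continuous $E(x^+,x^-)$ and every finite $L$, the current is given exactly by formula (13) below. It is Lipschitz in $E$, with a constant which does not depend on the field.

**II.** For all $e\neq0$, $m>0$ and $E_0$, the one loop Maxwell equations have exactly one continuous solution on the quadrant with $E(0,-L)=E_0$. It is a function of $\tau=\sqrt{2x^+(x^-+L)}$ alone.

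**III.** The field, the energy density and the density of pairs all tend to zero as $\tau\to\infty$, and

$$
\limsup_{\tau\to\infty}\ |eE(\tau)|\,\ln\ln(m\tau)\ \le\ 27\,m\sqrt{m^2+2e^2/\pi}\ . \tag{1}
$$

No expansion in $e/m$ or $eE_0/m^2$ is made. To our knowledge, decay of the field has not previously been proved for these equations at any nonzero mass. We do not claim that the rate in (1) is optimal.

The main obstacle is that the energy need not decrease, because a quantum field can violate the null energy condition. It is removed by a light-cone fact: the anti-commutator on a null line depends on neither the mass nor the field. This yields an inequality by which the loss of energy controls the current. The field must therefore be nearly constant over long intervals, and pair creation forbids that unless the field is small.

Section 2 solves the Dirac equation in a general background, and Section 3 specifies the state. Section 4 derives result I. Section 5 proves result II and reduces the solution to modes. Section 6 establishes the null energy inequality, and Section 7 combines it with pair production to prove result III. Section 8 discusses what remains open.

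## 2 The model and its solution

We follow the conventions of [10], with $x^\pm=(x^0\pm x^1)/\sqrt2$ and $A_+=0$. Write

$$
u=x^+,\qquad v=x^-+L,\qquad \mu=m/\sqrt2,\qquad F=eE .
$$

For any continuous $F(u,v)$ define

$$
a(u,v)=-eA_-=\int_0^u du'\,F(u',v),\qquad \Phi(u,v)=\int_0^v dv'\,a(u,v') . \tag{2}
$$

Let $\psi_\pm$ denote the one nonzero component of $2^{1/4}{\cal P}_\pm\Psi$. Then $J^\pm=e\psi_\pm^\dagger\psi_\pm$, and the Dirac equation is

$$
i\partial_u\psi_+=\mu\psi_-,\qquad (i\partial_v+a)\psi_-=\mu\psi_+ . \tag{3}
$$

Its integrated form is

$$
\begin{aligned}
\psi_+(u,v)&=\psi_+(0,v)-i\mu\int_0^u du'\,\psi_-(u',v),\\
\psi_-(u,v)&=e^{i\Phi(u,v)}\psi_-(u,0)-i\mu\int_0^v dv'\,e^{i[\Phi(u,v)-\Phi(u,v')]}\psi_+(u,v') .
\end{aligned}\tag{4}
$$

Iteration, as in [10], gives

$$
\psi_+(u,v)=\psi_+(0,v)+\int_0^v dv'\,V(v,v')\,\psi_+(0,v')+\int_0^u du'\,W(v,u')\,\psi_-(u',0) . \tag{5}
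$$

The kernels, whose dependence on $u$ we suppress, are

$$
V(v,v')=\sum_{n\ge1}(-\mu^2)^n\int_{u>u_1>\dots>u_n>0}\!d^nu\int_{v>v_1>\dots>v_{n-1}>v'}\!d^{n-1}v\ e^{i\Theta_n}, \tag{6}
$$

$$
W(v,u')=-i\mu\sum_{n\ge0}(-\mu^2)^n\int_{u>u_1>\dots>u_n>u'}\!d^nu\int_{v>v_1>\dots>v_n>0}\!d^nv\ e^{i\Theta_n+i\Phi(u',v_n)} . \tag{7}
$$

Here $\Theta_n=\sum_{l=1}^n[\Phi(u_l,v_{l-1})-\Phi(u_l,v_l)]$ with $v_0=v$, and $v_n=v'$ in (6). We set $V=0$ for $v'>v$.

The background enters these series only through phases, and the volumes of integration decrease factorially. The phase in (6) is the integral of $a$ along a staircase path from $v'$ to $v$, and similarly for (7). Fix a rectangle $[0,u_0]\times[0,v_0]$. Let $\delta$ denote the difference between two backgrounds, and let $\|\delta a\|_u$ be the supremum of $|\delta a|$ on $[0,u]\times[0,v_0]$. Then

$$
|V|,\ |W|\le c,\qquad |\delta V|\le c\,(v-v')\,\|\delta a\|_u,\qquad |\delta W|\le c\,\|\delta a\|_u , \tag{8}
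$$

where $c$ depends only on $m$ and the rectangle. Differentiating (6) term by term shows that $V$ is Lipschitz in $v'$ for $v'\le v$, and that $V(v,v)=-\mu^2u$.

Finally, (3) implies $\partial_u|\psi_+|^2+\partial_v|\psi_-|^2=0$, and it can be integrated backwards as well as forwards. The map from the data on the two past edges of a rectangle to the fields on its two future edges is therefore unitary.

## 3 Quantization

The initial value operators $\psi_+(0,v)$ and $\psi_-(u,0)$ obey canonical anti-commutation relations. As in [10], their correlators are those of the free vacuum. Its occupied modes are

$$
\psi_+=e^{iqv+i\mu^2u/q},\qquad \psi_-=-\frac{\mu}{q}\,\psi_+,\qquad q>0,
$$

with measure $dq/2\pi$. The covariance $C(x,y)=\frac12\langle[\psi^\dagger(y),\psi(x)]\rangle$ of the data is an operator of norm at most $\frac12$, with blocks

$$
C_{++}(v,v')=\frac{i}{2\pi}{\rm P}\frac1{v-v'},\qquad C_{--}(u,u')=\frac{i}{2\pi}{\rm P}\frac1{u-u'},\qquad C_{+-}(v,u)=-\frac{\mu}{\pi}K_0\big(2\mu\sqrt{uv}\big). \tag{9}
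$$

The cross correlator is negligible at infinite $L$, but we must retain it.

On a line of constant $u$ the gauge invariant two point function is

$$
G(v_1,v_2)=e^{-i[\Phi(u,v_1)-\Phi(u,v_2)]}\,\big\langle\psi_+^\dagger(u,v_2)\,\psi_+(u,v_1)\big\rangle . \tag{10}
$$

Unitarity preserves the anti-commutator $\delta(v_1-v_2)$. Hence, as an operator on $L^2(dv)$,

$$
0\le G\le1 \tag{11}
$$

in every background. At zero field $G$ equals $G_0=\frac12\delta+C_{++}$. Since $C_{++}$ is odd, the symmetrized point splitting of [10] gives $\langle J^+\rangle=e\rho^+$, where $\rho^+$ is the coincidence limit of $G-G_0$. The other component, $\langle J^-\rangle=e\rho^-$, is defined in the same way on lines of constant $v$.

## 4 The vector current

Let ${\cal K}=(V,W)$. Substituting (5) in (10) gives

$$
\begin{aligned}
G-\tfrac12\delta&=e^{-i[\Phi(u,v_1)-\Phi(u,v_2)]}\,(C_{++}+X),\\
X&=VC_{++}+C_{++}V^\dagger+C_{+-}W^\dagger+WC_{-+}+{\cal K}C{\cal K}^\dagger .
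\end{aligned}\tag{12}
$$

We claim that the kernel of $X$ is continuous for $v_1,v_2>0$. This holds for the last term because $C$ is bounded and $v\mapsto{\cal K}(v,\cdot)$ is continuous in $L^2$. It holds for the third and fourth terms because $K_0$ has only a logarithmic singularity.

For the first two terms, write $V=-\mu^2u\,\theta(v-v')+V_1$. The step function contributes $(i\mu^2u/2\pi)\ln(v_2/v_1)$, since the logarithms of $|v_1-v_2|$ cancel between the two terms. This vanishes on the diagonal. The remainder $V_1$ is continuous, and uniformly Lipschitz in $v'\ge0$, so its Hilbert transform is continuous for $v_2>0$. On the diagonal it contributes $\pi^{-1}\int dv'\,{\rm Im}V/(v-v')$.

Finally, the phase in (12) multiplying $C_{++}$ contributes $a/2\pi$. We obtain

$$
\boxed{\ \begin{aligned}
\rho^+(u,v)={}&\frac{a(u,v)}{2\pi}+\frac1\pi\int_0^v dv'\,\frac{{\rm Im}\,V(v,v')}{v-v'}\\
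&-\frac{2\mu}{\pi}\int_0^u du'\,K_0\big(2\mu\sqrt{u'v}\big)\,{\rm Re}\,W(v,u')+({\cal K}C{\cal K}^\dagger)(v,v)\ .
\end{aligned}\ } \tag{13}
$$

The first integral converges absolutely by (8), because $V$ is real at zero field. Applying (8) to each term gives

$$
|\delta\rho^+(u,v)|\le c\,\big(1+|\ln v|\big)\int_0^u du'\,\sup_{v'\le v_0}|\delta F(u',v')| , \tag{14}
$$

with $c$ independent of both backgrounds. This is result I.

Two symmetries determine $\rho^-$. Reversing $F$ sends $V\to\bar V$ and $W\to-\bar W$, so (13) is odd in $F$. Also, the gauge transformation $e^{-i\Phi}$, which is trivial on both initial rays, turns (3) into the same system with $u\leftrightarrow v$, $\psi_+\leftrightarrow\psi_-$ and $F\to-F$. With $F^T(u,v)=F(v,u)$ we therefore have

$$
\rho^-[F](u,v)=-\rho^+[F^T](v,u). \tag{15}
$$

In particular $\rho^+(0,v)=\rho^-(u,0)=0$.

Formula (13) passes two checks. For $m=0$ only its first term survives, and it gives the axial anomaly $2\partial_+J^+=e^2E/\pi$. To first order in a constant field, and through order $m^2$, it gives

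$$
\rho^+=\frac{Fu}{2\pi}\Big\{1+\mu^2uv\Big[\ln(\mu^2uv)+2\gamma_E-\frac52\Big]\Big\}. \tag{16}
$$

This agrees with the small $\tau$ expansion of the dispersion integral for the one loop vacuum polarization,

$$
\frac{Fu}{2\pi}\int_{4m^2}^\infty\frac{2m^2\,ds}{s^2\sqrt{1-4m^2/s}}\ \frac{2J_1(\sqrt s\,\tau)}{\sqrt s\,\tau}\ .
$$

## 5 Back-reaction on the light-cone

Maxwell's equations, understood in integrated form along null lines, are

$$
\partial_vF=-e^2\rho^+,\qquad \partial_uF=e^2\rho^- . \tag{17}
$$

Because $\rho^-(u,0)=0$, the second equation forces $F(u,0)=F_0\equiv eE_0$. Every solution therefore obeys

$$
F(u,v)=F_0-e^2\int_0^v dv'\,\rho^+[F](u,v') . \tag{18}
$$

The right hand side maps continuous functions to continuous functions. By (14), the $n$th correction in the iteration of (18) is bounded on any rectangle by a constant times $(ce^2u)^n/n!$. The iteration thus converges uniformly on every rectangle, for all values of the parameters. The same bound and Gronwall's inequality show that the solution is unique.

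The boosts $(u,v)\to(\lambda u,v/\lambda)$ preserve the state and equation (18). Uniqueness then implies that $F$ depends only on $\tau=\sqrt{2uv}$. So $F^T=F$, and (15) converts the first equation of (17) into the second. This proves result II. For $m=0$ the iteration sums to the known solution $E_0J_0(e\tau/\sqrt\pi)$ of [6].

To study late times we use boost modes, as in [4]. From now on we set $m=1$ and write

$$
g=\frac{e^2}{2\pi},\qquad t=\ln\tau,\qquad \eta=\frac12\ln\frac uv .
$$

A dot denotes $d/dt$ and a prime denotes $d/d\tau$. Define $b=\int_0^\tau d\tilde\tau\,\tilde\tau F(\tilde\tau)$, so that $b=va=\dot\Phi/2$. The functions

$$
\psi_+=v^{-1/2}e^{ik\eta+i\Phi/2}\chi_1(t),\qquad \psi_-=u^{-1/2}e^{ik\eta+i\Phi/2}\chi_2(t) \tag{19}
$$

solve (3) provided that

$$
i\dot\chi=(\kappa\sigma_3+\tau\sigma_1)\chi,\qquad \kappa=k+b . \tag{20}
$$

As $t\to-\infty$, $\chi$ approaches $(\alpha_1e^{-ikt},\alpha_2e^{ikt})$. The data on the two rays are then $\alpha_1v^{-1/2}(\sqrt2v)^{-ik}$ and $\alpha_2u^{-1/2}(\sqrt2u)^{ik}$, whatever the field. The occupied plane waves of Section 3 are brought to this form by a Mellin transform in $q$, using

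$$
\int_0^\infty dq\,q^{ik-1/2}e^{iqv}=\Gamma(\tfrac12+ik)(-iv)^{-1/2-ik}.
$$

Hence our state has one occupied mode for each $k$, with measure $dk/2\pi$, unit norm $\chi^\dagger\chi=1$, and $|\alpha_1|^2=(1+e^{2\pi k})^{-1}$.

Put $p=\kappa/\tau$ and $\omega=\sqrt{1+p^2}$. Define $n$ and $z=z_1+iz_2$ by

$$
\chi^\dagger\vec\sigma\chi=-(1-2n)\frac{(1,0,p)}{\omega}+z_1\frac{(-p,0,1)}{\omega}+z_2\,(0,1,0). \tag{21}
$$

Here $n$ is the occupation of the upper instantaneous eigenvector, and $|z|^2=4n(1-n)$. At fixed $k$, equation (20) becomes

$$
z'=-2i\omega z+(1-2n)\frac{p'}{\omega^2},\qquad 2n'=z_1\frac{p'}{\omega^2},\qquad p'=F-\frac p\tau . \tag{22}
$$

We need the behavior at large $|k|$, uniformly on any interval $0<\tau\le\tau_1$. At $\tau=0$ both $n$ and $|z|$ are exponentially small in $|k|$. The coupling is

$$
\frac{p'}{\omega^2}=\frac{\tau^2F-\kappa}{\kappa^2+\tau^2}=-\frac1k+O(k^{-2}),
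$$

so $n'=O(1/k)$ and $n$ stays below $\frac12$. Integrate the first equation of (22) with the factor $\exp(2i\int\omega)$, and integrate the $1/k$ term by parts. Since $1/\omega$, $(1/\omega)'$ and $n'$ are all $O(1/k)$, we find

$$
z=O(k^{-2}),\qquad n=O(k^{-4}). \tag{23}
$$

The following integrals, in which $dp=dk/\tau$, are therefore finite and continuous for $\tau>0$:

$$
j=\int dp\,\frac{2np+z_1}{\omega},\qquad {\cal E}=\int dp\,2n\omega,\qquad h=\int dp\Big[2n\Big(\omega+\frac{p^2}{\omega}\Big)+\frac{pz_1}{\omega}\Big]. \tag{24}
$$

They are $2\pi$ times the current, the energy density, and the sum of energy density and pressure. Each is measured from the instantaneous ground state.

## 6 The null energy inequality

We first relate $j$ and $h$ to the null line. Use $t$ as the coordinate on a line of constant $u$, where $dv=2v\,dt$. After multiplication by $2\sqrt{v_1v_2}$, the kernel (10) becomes

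$$
G(t_1,t_2)=\frac1\pi\int dk\,\phi_k(t_1)\bar\phi_k(t_2),\qquad \phi_k=e^{-ikt-i\Phi/2}\chi_1 . \tag{25}
$$

It obeys (11) on $L^2(dt)$. By (20), $i\dot\phi_k=e^{-ikt-i\Phi/2}(2\kappa\chi_1+\tau\chi_2)$.

Let $t_{1,2}=t\pm\Delta/2$ and define

$$
D(t,\Delta)=G(t_1,t_2)-G_0(\Delta),\qquad G_0(\Delta)=\int_{-\infty}^0\frac{d\lambda}{2\pi}e^{-i\lambda\Delta}.
$$

The change of coordinate turns $C_{++}$ into $i/(2\pi\sinh\Delta)$, which differs from $i/2\pi\Delta$ by $O(\Delta)$. Thus $D$ is continuous and $D(t,0)=2v\rho^+$. We claim that

$$
D(t,\Delta)=\frac{\tau j-i\Delta\,\tau^2h}{2\pi}+o(\Delta), \tag{26}
$$

and that $|D(t,\Delta)-D(t,0)|\le c|\Delta|$ on compact sets.

To prove this, let $\hat b$ and $M^2$ be the averages of $b$ and $\tau^2$ over the interval from $t_2$ to $t_1$. Put $\hat\kappa=k+\hat b$ and $\Omega=\sqrt{\hat\kappa^2+M^2}$. The substitution $\lambda=\hat\kappa-\Omega$ in $G_0$ gives

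$$
D=\frac1\pi\int dk\,d_k(\Delta),\qquad d_k=\phi_k(t_1)\bar\phi_k(t_2)-\frac12\Big(1-\frac{\hat\kappa}{\Omega}\Big)e^{-i(\hat\kappa-\Omega)\Delta}. \tag{27}
$$

By (23), $\chi$ lies within $O(k^{-2})$ of the lower eigenvector, up to a phase. For that eigenvector $|\chi_1|^2=\frac12(1-p/\omega)$ and $2\kappa\chi_1+\tau\chi_2=(\kappa-\tau\omega)\chi_1$.

For $k\to+\infty$ it follows that $\phi_k$ and $\dot\phi_k$ are $O(1/k)$. The $\Delta$ derivatives of both terms in $d_k$ are then $O(k^{-2})$.

For $k\to-\infty$, write $d_k=Be^{i\vartheta}-B_0e^{i\vartheta_0}$ with positive amplitudes. Three estimates hold.

- At $\Delta=0$ we have $B-B_0=(2np+z_1)/2\omega=O(k^{-3})$, while $\vartheta=O(k\Delta)$.
- Since $d|\chi_1|^2/dt=\tau z_2$, the derivative $\partial_\Delta B$ is $O(k^{-2})$. So is $\partial_\Delta B_0$.
- The local frequency is ${\rm Re}(i\dot\phi_k/\phi_k)=2\kappa+\tau^2/2k+O(k^{-2})$. Its average matches $\hat\kappa-\Omega=2\hat\kappa+M^2/2k+O(k^{-2})$, so $\vartheta-\vartheta_0=O(\Delta/k^2)$.

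Together these give, for all $k$,

$$
|d_k(\Delta)-d_k(0)|\le\frac{c\,|\Delta|}{1+k^2}. \tag{28}
$$

We may therefore differentiate (27) under the integral at $\Delta=0$. The averages $\hat b$ and $M^2$ are even in $\Delta$, and (21) gives

$$
d_k(0)=\frac{2np+z_1}{2\omega},\qquad i\,\partial_\Delta d_k(0)=\frac\tau2\Big[2n\Big(\omega+\frac{p^2}\omega\Big)+\frac{pz_1}\omega\Big].
$$

This proves (26).

Since $\dot F=2v\,\partial_vF$, Maxwell's equation now takes a simple form. So does the energy balance, which follows from (22):

$$
F'=-gj,\qquad H'=-\frac h\tau,\qquad\text{where}\quad H=\frac{F^2}{2g}+{\cal E}. \tag{29}
$$

As a check, at zero field (26) gives $h=1/6\tau^2$. This agrees with (29) and with the value $\tau^2{\cal E}=1/12$ obtained from the occupations at $\tau=0$.

The quantity $h$ has no definite sign. We bound it by adapting to the null line the positivity argument of Fewster and Mistry [13] and Dawson [14]. For massless fields without a background, sharp bounds of this kind are known [15].

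Let $\gamma(t)$ and $w(t)$ be smooth and real, with $w$ of compact support. Multiplying $G$ by $\exp(i\int_{t_2}^{t_1}\gamma)$ gives a kernel $G^\gamma$ which also obeys (11). Its expansion has the form (26), with $\tau^2h$ replaced by $\tau^2h-\gamma\tau j+\gamma^2/2$. Define

$$
N(\lambda)=\int dt_1\,dt_2\,w(t_1)w(t_2)\,e^{i\lambda(t_1-t_2)}G^\gamma(t_1,t_2).
$$

By (11), $0\le N\le\|w\|^2$. The same expression for $G_0$ is $N_0(\lambda)=\int_\lambda^\infty d\xi\,|\tilde w(\xi)|^2/2\pi$, where $\tilde w$ is the Fourier transform, and $\|w\|^2-N_0(\lambda)=N_0(-\lambda)$. For either sign of $\lambda$ we therefore have

$$
\lambda\,[N(\lambda)-N_0(\lambda)]\ge-|\lambda|\,N_0(|\lambda|).
$$

The right hand side integrates to $-\frac12\int dt\,\dot w^2$. Multiply the left hand side by $e^{-\delta^2\lambda^2}$, integrate, and let $\delta\to0$. By (26) and (28) the limit is $\int dt\,w^2(\tau^2h-\gamma\tau j+\gamma^2/2)$. Letting $\gamma$ tend uniformly to $\tau j$ on the support of $w$, we obtain

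$$
\int dt\,w^2\tau^2\Big(h-\frac{j^2}2\Big)\ge-\frac12\int dt\,\dot w^2 . \tag{30}
$$

This inequality contains neither the mass nor the field.

To turn it into a pointwise statement we must know that $H$ varies slowly. Let $Y=\int dp\,pz_2/2\omega^2$. Equation (22) gives

$$
h=h_0-Y'+r,\qquad h_0=\int dp\,2n\Big(\omega+\frac{p^2}\omega\Big),\qquad r=\int dp\,\frac{z_2}{\omega^4}\Big[F\,\frac{1-p^2}2-\frac p\tau\Big].
$$

Note that ${\cal E}\le h_0\le2{\cal E}$ and $\int dp\,z_2^2\le2{\cal E}$. The functions $p/2\omega^2$, $(1-p^2)/2\omega^4$ and $p/\omega^4$ have squared norms $\pi/8$, $\pi/16$ and $\pi/16$. Hence $|Y|\le\sqrt{\cal E}$ and $|r|\le(|F|+1/\tau)\sqrt{\cal E}$.

The modified energy $\tilde H=H-Y/\tau$ obeys $\tau\tilde H'=-h_0-r+Y/\tau$. Therefore

$$
|\tilde H-H|\le\frac{\sqrt H}\tau,\qquad \big|\tau\tilde H'+h_0\big|\le\frac{\cal E}2+F^2+\frac4{\tau^2}. \tag{31}
$$

For $\tau\ge1$ these bounds make $1+\tilde H$ comparable to $1+H$, and give $|\tilde H'|\le c(1+H)/\tau$. Consequently, for $\tau_1\ge2$ and $|\tau-\tau_1|\le1$,

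$$
|H(\tau)-H(\tau_1)|\le c\,\frac{1+H(\tau_1)}{\tau_1}.
$$

Now put $w=f/\tau$ in (30) and use (29). The result is

$$
\int d\tau\,(f^2)'H\ \ge\ \frac12\int\frac{d\tau}\tau f^2j^2-\frac12\int\frac{d\tau}\tau\Big(f'-\frac f\tau\Big)^2 .
$$

Take $f=1$ on $[\tau_1,\tau_2]$, with fixed monotone ramps of unit length on either side. The left hand side is then an average of $H$ on the first ramp minus an average on the second, and the last integral is $O(1/\tau_1)$. Hence

$$
H(\tau_2)+\frac12\int_{\tau_1}^{\tau_2}\frac{d\tau}\tau j^2\le H(\tau_1)+c\,\frac{1+H(\tau_1)}{\tau_1}+c\,\frac{1+H(\tau_2)}{\tau_2}.
$$

Setting $\tau_1=2$ and $\tau_2>2c$ shows that $H_*=\sup_{\tau\ge1}H$ is finite. From here on constants may depend on $g$ and $H_*$. We conclude that

$$
H(\tau_2)+\frac12\int_{\tau_1}^{\tau_2}\frac{d\tau}\tau\,j^2\le H(\tau_1)+\frac c{\tau_1}\qquad(2\le\tau_1\le\tau_2). \tag{32}
$$

In particular $F$ is bounded, and $\int_2^\infty d\tau\,j^2/\tau$ is finite.

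## 7 Pair production and screening

We use the Landau–Zener formula [16]. For the equation $i\,d\chi/ds=(F_*s\,\sigma_3+\sigma_1)\chi$ on the whole line, the probability of passing from the lower to the upper instantaneous eigenvector is $e^{-\pi/|F_*|}$. This is also the pair creation probability of [2, 10].

For $0<\epsilon<1$ define $\ell=A\,\epsilon^{-1}e^{\pi/\epsilon}$. We claim that, for a large enough constant $A$ independent of $\epsilon$,

$$
\tau_c\ge\ell^4\ \text{ and }\ |F(\tau_c)|\ge\epsilon\qquad\Longrightarrow\qquad\int_{\tau_c-\ell}^{\tau_c+\ell}d\tau\,j^2\ge\ell^{-7}. \tag{33}
$$

Suppose the conclusion fails, and put $F_*=F(\tau_c)$. By (29) and the Cauchy–Schwarz inequality, $|F-F_*|\le g\ell^{-3}$ on the interval.

Consider the modes with $|p(\tau_c)|\le\epsilon\ell/2$. They fill a range of $k$ of length $\tau_c\epsilon\ell$. Since $(\tau p)'=\tau F$, they have $|p|\le c\ell$ throughout the interval, so that $p'=F_*+O(\ell^{-3})$ and

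$$
p(\tau)=p(\tau_c)+F_*(\tau-\tau_c)+O(\ell^{-2}).
$$

The evolution $i\chi'=(p\sigma_3+\sigma_1)\chi$ across the interval thus differs in norm from Landau–Zener evolution by $O(1/\ell)$. The eigenvectors at the endpoints differ by $O(\ell^{-2})$.

The linear approximation to $p$ has opposite signs at the two endpoints, and modulus at least $\epsilon\ell/2$ at each. In the instantaneous eigenbasis the off-diagonal coupling is half the rate of change of $\arctan p$. Extending the Landau–Zener evolution to the whole line therefore changes the modulus of the transition amplitude by at most $2/\epsilon\ell$. For large $A$ the exact transition amplitude $U$ obeys

$$
|U|\ge e^{-\pi/2\epsilon}-\frac c\ell-\frac2{\epsilon\ell}\ge\frac12e^{-\pi/2\epsilon}. \tag{34}
$$

The modes need not be empty at the start of the interval, so we must allow for annihilation. Let $n_-$ and $n_+$ be the occupations at the two ends. Unitarity gives

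$$
\sqrt{n_+}\ge|U|\big(1-\sqrt{n_-}\big)-\sqrt{n_-}\ge|U|-2\sqrt{n_-},
$$

and hence $n_++n_-\ge|U|^2/5\ge e^{-\pi/\epsilon}/20$. Since ${\cal E}\ge(2/\tau)\int dk\,n$, and $\tau\le3\tau_c/2$ at both ends,

$$
{\cal E}(\tau_c-\ell)+{\cal E}(\tau_c+\ell)\ \ge\ \frac4{3\tau_c}\cdot\tau_c\epsilon\ell\cdot\frac{e^{-\pi/\epsilon}}{20}=\frac A{15}.
$$

This is impossible if $A>30H_*$, which proves (33).

Now integrate (33) with the measure $d\tau_c/\tau_c$ and use (32). This bounds the total logarithmic time for which the field exceeds $\epsilon$:

$$
\int_{\tau\ge2,\ |F|\ge\epsilon}\frac{d\tau}\tau\ \le\ 4\ln\ell+4\ell^8\int_2^\infty\frac{d\tau}\tau j^2\ \le\ c\,e^{26/\epsilon}. \tag{35}
$$

The last step uses $8\pi<26$. It follows that

$$
\int_2^\tau\frac{d\tilde\tau}{\tilde\tau}F^2\le\epsilon^2\ln\tau+c\,e^{26/\epsilon}.
$$

The energy of the pairs is controlled by the same integral. Equation (31) gives $\tau\tilde H'\le-{\cal E}/2+F^2+4/\tau^2$, and $\tilde H$ is bounded, so

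$$
\int_2^\tau\frac{d\tilde\tau}{\tilde\tau}\,{\cal E}\le c+2\int_2^\tau\frac{d\tilde\tau}{\tilde\tau}F^2 .
$$

By (32) we also have $H(\tau)\le H(\tilde\tau)+c/\tilde\tau$ for $2\le\tilde\tau\le\tau$. Integrating this over $\tilde\tau$ yields

$$
H(\tau)\,\ln\frac\tau2\ \le\ c+\int_2^\tau\frac{d\tilde\tau}{\tilde\tau}H\ \le\ \Big(2+\frac1{2g}\Big)\epsilon^2\ln\tau+c\,e^{26/\epsilon}.
$$

Choose $\epsilon=27/\ln\ln\tau$, so that $e^{26/\epsilon}=(\ln\tau)^{26/27}$. Then

$$
\limsup_{\tau\to\infty}\ (\ln\ln\tau)^2\,H(\tau)\le27^2\Big(2+\frac1{2g}\Big). \tag{36}
$$

Since $F^2\le2gH$, restoring the mass gives (1). The density of pairs is at most ${\cal E}/4\pi$, so it too tends to zero. This proves result III.

We can now take $L$ to infinity. The bound $|j|\le{\cal E}+\sqrt{2\pi{\cal E}}$ shows that $E'(\tau)\to0$, and the self-consistent currents are

$$
J^+=-E'(\tau)\sqrt{\frac{u}{2v}},\qquad J^-=E'(\tau)\sqrt{\frac v{2u}} .
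$$

At fixed $x^+>0$ and $x^-$ we therefore have $E\to0$, $J^+=o(L^{-1/2})$ and $J^-=o(L^{1/2})$. Moreover $J^-=\partial_+E$, where $E$ is bounded and equals $E_0$ at $x^+=0$. Dominated convergence gives, as a distribution on $x^+\ge0$,

$$
\lim_{L\to\infty}\langle J^-\rangle=-E_0\,\delta(x^+). \tag{37}
$$

## 8 Discussion

The self-consistent field depends on $L$ only through the product $x^+(x^-+L)$. Unless $E_0=0$, it is not a function of $x^+$ alone at any finite $L$, so it lies outside the class of backgrounds of [9, 10]. Its large $L$ limit nevertheless confirms the expectation of those papers that back-reaction becomes instantaneous. The limiting current (37) is linear in $E_0$ and independent of the mass. The essential singularity of the fixed background current does not survive in it.

The proof extends to a family of fermions whose masses lie in a compact subset of $(0,\infty)$ and are weighted by a finite positive measure. Estimates (14), (30), (31) and (34) apply to each mass, with uniform constants. The Cauchy–Schwarz inequality bounds the square of the total current by the integral of the squares. Results II and III thus hold with a different constant in (1). This covers transversely homogeneous longitudinal fields in higher dimensions with a cutoff on the transverse momentum. We make no claim about removing that cutoff.

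Our results concern the one loop equations, which are formally the leading order for a large number of flavors [4]. In the fully quantized one flavor theory, a field weaker than $|e|/2$ cannot create pairs [17]. As noted in [10], that threshold is a higher order effect. Result III shows that no self-consistent resummation of the one loop current can produce it, since every nonzero field is eventually screened.

We have not determined the true rate of decay, nor proved that the field oscillates forever. A heuristic estimate suggests that the decay is much faster than (1). Suppose the number of pairs per unit rapidity freezes at some $\nu>0$ and the pairs become nonrelativistic. Then (29) reduces to $(b'/\tau)'\simeq-2e^2\nu\,b/m\tau^2$. The field would have amplitude $\tau^{-3/4}$ and leading phase $\sqrt{8e^2\nu\tau/m}$. Proving this would require control of coherent pair annihilation over many oscillations, which the argument above was designed to avoid.
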